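# Unique representability of random subsets of projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the matroid formed by random points of $PG(d,q)$, where $d\ge2$ is fixed and $q$ is large. We determine when its dependencies force its coordinates, meaning that every representation over every field is the given one up to a field embedding and a projective transformation. This property is not monotone. We prove that with high probability it changes only once, exactly when the last point that can be moved on its own is pinned down by the others. This takes $(1+o(1))\big((d-1)!\,q\log q\big)^{1/d}$ points. We also find the limiting probability in the critical window, and show that the number of points needed to determine the field has order $q^{1/d}$.

## 1 Introduction

By the fundamental theorem of projective geometry, the incidences of $PG(d,q)$ with $d\ge2$ determine both its field and its coordinates. In this paper we find how much of the space is needed for this when its points are revealed in random order. The answer is a hitting time theorem, of the kind proved by Bollobás and Thomason [3] for the connectivity of random graphs.

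In matroid terms, this is a question of unique representability. Brylawski and Lucas [4] proved that binary and ternary matroids are uniquely representable over $\mathbb F_2$ and $\mathbb F_3$ respectively, and Kahn [11] proved the same for 3-connected matroids over $\mathbb F_4$. For $q\ge7$, Oxley, Vertigan and Whittle [16] showed that 3-connectivity does not even bound the number of inequivalent representations. Geelen and Whittle [9] recovered uniqueness over $\mathbb F_q$ for 3-connected matroids with a $PG(2,q)$-minor. Their condition requires more than $q^2$ elements, whereas about $(q\log q)^{1/d}$ random points will be enough for us.

Random subsets of $PG(d,q)$ were introduced by Kelly and Oxley [12]. Their circuits, connectivity and minors have been studied mainly for fixed $q$ and growing rank (see [1, 8]). For unique representability we know of no earlier threshold result or conjectured threshold. The closest theorem is additive. Improving on Fiz Pontiveros [7], Conlon and Gowers [5] found, up to a constant factor, the size at which all Freiman homomorphisms on a random subset of an abelian group become affine. Their constraints are linear equations, and their proof uses characters. Our constraints are nonlinear, and the field in which they are to be solved is unknown.

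### 1.1 Definitions and model

Throughout, $d\ge2$ is fixed and $q\to\infty$ through prime powers. We write $P=PG(d,q)$ and $N=|P|$. An event holds *with high probability* (*whp*) if its probability tends to $1$.

**Definition 1.** A *representation* of $S\subseteq P$ over a field $K$ is an injective map $\varphi:S\to PG(d,K)$ under which a subset of $S$ is independent if and only if its image is. An *embedding* is a map $\psi:P\to PG(d,K)$ of the form $[v]\mapsto[g\,\sigma(v)]$, where $\sigma:\mathbb F_q\to K$ is a field homomorphism applied coordinatewise and $g\in GL_{d+1}(K)$. We call $S$ *rigid* if each of its representations, over any field, is the restriction of an embedding.

Thus the matroid of a rigid set is uniquely representable over $\mathbb F_q$, and is representable only over fields containing $\mathbb F_q$.

Give the points of $P$ independent uniform *birth times* in $[0,N]$, and let $S_n$ be the set of points born by time $n$. Each point lies in $S_n$ independently with probability $n/N$. Put
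$$\lambda=\lambda(n):=\frac{n^d}{d!\,q},\qquad n_0:=\big((d-1)!\,q\log q\big)^{1/d}.$$

### 1.2 Main results

Our first result describes the threshold.

**Theorem 1.** *If $n\to\infty$ and $\lambda(n)-\log n-(d-1)\log\log n\to c\in\mathbb R$, then*
$$\Pr(S_n\text{ is rigid})\to\exp\Big(-\frac{e^{-c}}{(d-1)!}\Big).$$

For example, in the plane with $n^2=q(\log q+3\log\log q+c)$, the limit is $\exp(-\frac12e^{-c/2})$. The threshold is governed by the following minimal obstruction.

**Definition 2.** A set $T$ *pins* a point $x$ if $x$ is an intersection of hyperplanes spanned by points of $T$. A point $x\in S$ is *loose* if $S\setminus\{x\}$ does not pin it.

A newly born point may be loose, so rigidity can in principle be lost. Let $\tau$ be the first time at which $S_n$ is non-empty and has no loose point.

**Theorem 2.** *With high probability, $S_n$ is not rigid for any $n<\tau$, while for every $n\ge\tau$ it is rigid and has no loose point. Moreover $\tau=(1+o(1))n_0$ whp.*

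The field is determined earlier than the coordinates.

**Theorem 3.** *There are constants $c,C>0$, depending only on $d$, such that whp*

1. *if $n\le cq^{1/d}$, then $S_n$ is representable over every infinite field;*
2. *if $n\ge Cq^{1/d}$, then $S_n$ is representable only over fields containing $\mathbb F_q$.*

We also obtain an asymptotic count.

**Corollary 4.** *Fix $\varepsilon>0$ and let $(1+\varepsilon)n_0\le m\le N$. The number of simple $\mathbb F_q$-representable matroids of rank $d+1$ on $\{1,\dots,m\}$ is*
$$(1+o(1))\frac{N(N-1)\cdots(N-m+1)}{|P\Gamma L_{d+1}(q)|},$$
*and almost all of them are uniquely representable over $\mathbb F_q$.*

### 1.3 Paper overview and proof methods

Section 3 determines when loose points disappear, and Section 4 treats the times before this. The main work is in Section 5, which follows the same outline as [5]: transfer to a dense problem, solve that problem, and remove the remaining errors.

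For the transfer, we extend a representation of $S_n$ to most of $P$ by intersecting hyperplanes spanned by a small random base. The extension is polynomial in the coordinates of the base. Bounds on zero patterns [15, 17], together with the symmetrisation argument of Vapnik and Chervonenkis [18], then control all representations over all fields at once.

The dense problem is a robust fundamental theorem of projective geometry. Kollár, Lieblich, Olsson and Sawin [13] proved such a theorem for two spaces of dimension greater than three over the same finite field. We need arbitrary target fields and all $d\ge2$, and give a proof using linearity testing [2].

Finally, we split the set of errors into components linked by circuits, and count components by exploring them. Cooley, Haxell, Kang and Sprüssel [6], refining an argument of Linial and Meshulam [14], counted the supports of cocycles in this way. We also use their device of covering the subcritical range by a few long-lived obstructions.

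## 2 Preliminaries

### 2.1 Intuition: the location of the threshold

The points of $S_n$ span about $n^d/d!$ hyperplanes, each containing a given point with probability about $1/q$. So the number passing through a point should be roughly Poisson with mean $\lambda$. It takes $d$ of them to pin the point, and we therefore expect about $n\lambda^{d-1}e^{-\lambda}/(d-1)!$ loose points. This is the quantity that converges in Theorem 1. It gives no reason why several points cannot move together, or why there is no unrelated representation over another field.

### 2.2 Basic facts and notation

A *circuit* will always mean a dependent set of $d+1$ points, any $d$ of which are independent. A *$j$-star at $x$* is a family of $j$ circuits that contain $x$ and are otherwise disjoint. We call $n$ *moderate* if $q^{1/d}\le n\le q^{1/d}\log q$, and we put $\kappa:=d^24^d$.

We use standard moment and concentration inequalities freely, as well as Harris's inequality that decreasing events are positively correlated. We also need the following two results.

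**Lemma 5** (Janson's inequality [10, Theorem 2.14]). *Let $X$ count the members of a family $\mathcal A$ contained in a binomial random set of density $p$. Let $\mu=\mathbb EX$ and $\Delta=\sum p^{|A\cup A'|}$, summed over all ordered pairs of intersecting members, including equal ones. For $0\le\theta\le1$,*
$$\Pr(X\le\theta\mu)\le\exp\big(-(1-\theta+\theta\log\theta)\,\mu^2/\Delta\big).$$

The *zero pattern* of a list of polynomials at a point records which of them vanish there.

**Lemma 6.** *Consider $M$ polynomials of degree at most $D$ in $s$ variables.*

1. *([17]) Over any one field they have at most $\binom{MD+s}{s}$ zero patterns.*
2. *([15, Theorem 2.1]) If their coefficients are integers of absolute value at most $h$, then over all fields together they have at most $k$ zero patterns whenever $k>\binom{MD+s}{s}\big(\log_2(3k)+M\log_2(h(eM)^D)\big)$.*

For bounded $D$ and $h$, and $M\ge s$, both bounds are $\exp(O(s\log(eM/s)))$. Part 1 covers all extensions of $\mathbb F_q$ together, since the finitely generated ones embed in a common field.

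**Claim 7.** *Each point lies in $(1+O(1/q))N^d/(d!\,q)$ circuits, and each set of $i\le d$ points lies in $O(N^{d+1-i}/q)$ circuits. Hence if $|V|=O(n)$, the expected number of circuits $C\not\subseteq V$ with $C\setminus V\subseteq S_n$ and $|C\cap V|\ge i$ is $O(\lambda|V|^in^{1-i})$, for $1\le i\le d$.*

*Proof.* Extend the given points to an independent $d$-set, and choose the last point in the hyperplane that they span. When starting from one point, only an $O(1/q)$ proportion of the choices are degenerate, and each circuit is obtained $d!$ times. For the last statement, sum over the choices of $C\cap V$. ∎

## 3 Minimal obstructions

We first show that a point lying in many circuits is pinned.

**Lemma 8.** *Let $n$ be moderate.*

1. *Whp any $d$ points of $S_n$ are independent, and no hyperplane contains more than $2d$ points of $S_n$.*
2. *For a fixed $x\in P$, the following fails with probability at most $q^{-2/d+o(1)}$. In $S_n\cup\{x\}$, the hyperplanes of every $d$-star at $x$ meet only in $x$, and every family of more than $\kappa$ circuits through $x$ contains a $d$-star.*

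*In particular, whp the property in part 2 holds for all $x\in S_n$.*

*Proof.* The expected number of dependent $d$-sets is $O(n^d/q^2)$. The expected number of $(2d+1)$-sets in a hyperplane is $O(q^d(n/q)^{2d+1})$. Both tend to $0$.

There are $O(q^{d(d-1)-1})$ sequences of $d$ hyperplanes through $x$ that meet in more than a point. Each hyperplane through $x$ contains $O(\lambda/q^{d-1})$ circuits through $x$ in expectation. So the expected number of exceptional $d$-stars is $O(\lambda^d/q)$.

Now take more than $\kappa$ circuits through $x$ with no $d$-star among them. They all meet a maximal star outside $x$, so some $y\ne x$ lies in more than $4^d$ of them. Two circuits through $x$ and $y$ cover at most $2d$ points. We can therefore choose three circuits through $x$ and $y$, each with a point outside the earlier ones. By Claim 7, the expected number of such configurations is $O(n(\lambda/n)^3)$. ∎

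By part 1, a proper subspace that contains $x\in S_n$ and is spanned by other points of $S_n$ is a hyperplane, and any $d$ points of $S_n\setminus\{x\}$ spanning it form a circuit with $x$. We use this repeatedly.

For $D\subseteq W\subseteq P$, let $X(D,W)$ be the number of $d$-subsets of $S_n\setminus W$ that form a circuit with some point of $D$. It is independent of the birth times in $W$.

**Lemma 9.** *Let $n$ be moderate, $|D|=k\ge1$ and $|W|\le(d+1)n$.*

1. *If $|W|=O(1)$, then $\Pr(X(D,W)=0)=e^{-k\lambda+o(1)}$.*
2. *For every $\gamma>0$, if $\lambda$ and $q$ are large enough in terms of $\gamma$, then*
$$\Pr(X(D,W)\le\kappa k)\le\exp\Big(-\frac{(1-\gamma)k\lambda}{1+O(k\lambda/n)}\Big).$$

*Proof.* Among the circuits through a given point, an $O(|W|/N)$ proportion contain another point of $W$. At most $O(N^d/q^2)$ sets form a circuit with each of two given points, since their hyperplane must contain both. Hence $\mu=(1+O(|W|/q))k\lambda$, where $|W|/q=o(1)$.

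For a given $A$ and $x\in D$, a set $A'\neq A$ that meets $A$ and forms a circuit with $x$ gives a circuit with at least two points in $A\cup\{x\}$. Claim 7 thus gives $\Delta=\mu(1+O(k\lambda/n))$. Lemma 5 yields part 2 and the upper bound in part 1. The lower bound follows from Harris's inequality. ∎

Fix a small constant $0<\eta\le1/100$, and define $n_\pm$ by $\lambda(n_\pm)=(1\pm\eta)(\log q)/d$. Then $n_\pm=(1\pm O(\eta))n_0$.

**Lemma 10.** *Whp $S_{n_+}$ has no loose point, and every point born after $n_+$ is pinned by the points born before it. The probability that some point born in $[n_-,n_+]$ is the only loose point at its birth is $O(\eta)$.*

*Proof.* Let $\rho(n)$ be the probability that $S_n\setminus\{x\}$ does not pin a fixed point $x$. Lemmas 8 and 9, with $\gamma=\eta/3$, give $\rho(n_+)=o(1/n_+)$. So whp $S_{n_+}$ has no loose point.

For $n\ge jn_+$, the set $S_n$ can be coupled to contain $j$ independent copies of $S_{n_+}$, whence $\rho(n)\le\rho(n_+)^j$. The expected number of later points that are not pinned at birth is therefore
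$$\int_{n_+}^N\rho(n)\,dn\le n_+\sum_{j\ge1}\rho(n_+)^j=o(1).$$

Finally, the expected number of births as in the last statement is
$$\int_{n_-}^{n_+}\sum_{x\in P}\Pr\big(x\text{ is the only loose point of }S_n\cup\{x\}\big)\frac{dn}N=\int_{n_-}^{n_+}\Pr\big(S_n\text{ has exactly one loose point}\big)\frac{dn}n,$$
which is at most $\log(n_+/n_-)=O(\eta)$. ∎

**Lemma 11.** *For $n$ as in Theorem 1, the number of loose points of $S_n$ converges in distribution to a Poisson variable with mean $e^{-c}/(d-1)!$.*

*Proof.* Here $n\sim n_0$ and $n\lambda^{d-1}e^{-\lambda}\to e^{-c}$.

Fix $k$. Choose $k$ centres, and then $d-1$ circuits through each, uniformly and independently. Whp these form disjoint stars whose union contains no other circuit. Indeed, given the centres, any $d-1$ non-central points of a chosen circuit are asymptotically uniform and independent. So any other set of $d+1$ chosen points is either asymptotically uniform, or consists of an independent $d$-set and a point asymptotically uniform given that set. In both cases it is whp a basis.

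Let $Z$ count the points of $S_n$ that lie in exactly $d-1$ circuits, these forming a star. By Lemma 8, whp all such points are loose, and a maximal star at any loose point $x$ has $j\le d-1$ circuits. If $W$ consists of $x$ and the points of this star, then $X(\{x\},W)=0$. By Lemma 9, the case $j\le d-2$ has expectation $O(n\lambda^{d-2}e^{-\lambda})=o(1)$.

Suppose that $j=d-1$ and $x$ lies in a further circuit. If that circuit lies in $W$, the star is among the $o(1)$ proportion excluded above. Otherwise we add it to $W$, gaining a factor $O(\lambda/n)$ by Claim 7. Both cases have expectation $o(1)$. So whp $Z$ is the number of loose points.

Consider the $k$-th factorial moment of $Z$. The expected number of sequences of $k$ disjoint $(d-1)$-stars in $S_n$ is $(1+o(1))(n\lambda^{d-1}/(d-1)!)^k$. Fix one with union $W$ and no additional circuit in $W$. The centres lie in no further circuit with probability $e^{-k\lambda+o(1)}$. This follows from Lemma 9 and Harris's inequality, because further circuits with two points in $W$ have expectation $O(\lambda/n)$.

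If the stars are not disjoint, their union has at most $k-1$ components. Adding their circuits one at a time and using Claim 7, we see that these sequences contribute at most $n^{k-1}\lambda^{O(1)}e^{-k\lambda}=o(1)$. The factorial moments thus converge to $(e^{-c}/(d-1)!)^k$. ∎

## 4 The subcritical case

**Lemma 12.** *Whp, for every $n\le n_+$, if $S_n$ is empty or has a loose point, then it is not rigid.*

*Proof.* Whp the first $d+3$ points are in general position, and Lemma 8 holds for $S_{n_+}$. If $|S_n|\le d+2$, then $S_n$ has a representation over $\mathbb Q$, and there is no embedding over $\mathbb Q$.

Otherwise let $x$ be loose. Let $F$ be the intersection of the hyperplanes through $x$ spanned by other points of $S_n$, or $F=P$ if there are none. Then $\dim F\ge1$. Replace $x$ by a generic point $x'$ of $F$ over a purely transcendental extension of $\mathbb F_q$. A subspace spanned by other points contains $x$ if and only if it contains $F$, and the same is true of $x'$. We have therefore obtained a representation.

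This representation fixes $d+2$ points in general position. An embedding that fixes them maps $P$ onto $P$, whereas $x'\notin P$. ∎

**Lemma 13.** *Whp, for every $n\le n_-$, the set $S_n$ is empty or has a loose point.*

*Proof.* By Lemma 8, it suffices to find a point in no circuit. Put $n_1=n_0/\log q$. Since $\lambda(n_1)=o(1)$, Claim 7 shows that whp the first point to be born lies in no circuit of $S_{n_1}$. This deals with $n\le n_1$.

Let $Y$ count the points of $S_{n_1}$ that lie in no circuit of $S_{n_-}$. By Lemma 9,
$$\mathbb EY=n_1e^{-\lambda(n_-)+o(1)}=q^{\eta/d+o(1)},\qquad \mathbb E\,Y(Y-1)\le(1+o(1))(\mathbb EY)^2.$$
So whp $Y>0$. Any point counted by $Y$ is loose throughout $[n_1,n_-]$. ∎

*Proof of Theorem 3, part 1.* We may take $n=cq^{1/d}$ with $c\le1/2$. Whp $|S_n|\le2n$ and any $d$ points of $S_n$ are independent. Call a non-empty set $T$ a *core* if each of its points lies in two circuits of $T$ spanning different hyperplanes. We show that whp $S_n$ contains no core.

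Let $T$ be a core of size $k\le2n$, and fix two such circuits for each point. Given an ordering of $T$, let $j_i\in\{0,1,2\}$ count the circuits fixed for the $i$-th point in which it comes last. The average of $\sum j_i$ over all orderings is $2k/(d+1)$. Fix $\theta$ with $1/d<\theta<2/(d+1)$. Since $\sum j_i\le2k$, a proportion $\Omega(1)$ of the orderings have $\sum j_i\ge\theta k$.

Given the earlier points and $j_i$, there are $O(N(k^d/q)^{j_i})$ choices for the $i$-th point. Also $k^d/q=(ck/n)^d\le1$. The expected number of cores of size $k$ is thus at most
$$\frac{(O(n))^k}{k!}\Big(\frac{ck}n\Big)^{d\theta k}\le\Big(O(c)\Big(\frac{ck}n\Big)^{d\theta-1}\Big)^k.$$
For small $c$, the sum over $k\le2n$ tends to $0$.

We can therefore order $S_n$ so that each point lies on at most one hyperplane spanned by earlier points. Over an infinite field, place the points in this order. Put each in the image of that hyperplane, or anywhere if there is none, avoiding the finitely many spanned subspaces that should not contain it. The result is a representation. ∎

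## 5 The supercritical case

### 5.1 Maps that preserve most circuits

**Proposition 14.** *For every $\varepsilon>0$ there is $\delta_0>0$ such that the following holds for all large $q$ and all fields $K$. Let $\Phi$ map a set of at least $(1-\delta_0)N$ points of $P$ to $PG(d,K)$. Suppose that*

1. *at most a $\delta_0$ proportion of the circuits are mapped to bases;*
2. *at most $\delta_0N$ points are mapped into any one hyperplane.*

*Then $\Phi$ agrees with an embedding on at least $(1-\varepsilon)N$ points.*

*Proof.* It suffices to consider a sequence with $q\to\infty$ and $\delta_0\to0$, and to prove agreement on almost all points. Extend $\Phi$ arbitrarily to $P$. By condition 2, the images of $d+1$ independent uniform points are whp independent. We will use that $PGL_{d+1}(q)$ is transitive on incident point–hyperplane pairs, on non-incident pairs, and on triples of distinct collinear points.

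*Hyperplanes.* For a hyperplane $H$, let $\Phi(H)$ be a hyperplane containing $\Phi(x)$ for as many $x\in H$ as possible. Choose $H$ uniformly, and then $x_0,\dots,x_d\in H$ independently and uniformly. Up to $o(1)$ in total variation, this is a uniform ordered circuit, and $(x_1,\dots,x_d)$ is uniform in $P^d$. So whp $\Phi(x_1),\dots,\Phi(x_d)$ span a hyperplane containing $\Phi(x_0)$. It follows that $\Phi(x)\in\Phi(H)$ for almost all incident pairs. By condition 2, $\Phi(x)\notin\Phi(H)$ for almost all non-incident pairs.

*Lines.* Choose a uniform line $\ell$, three uniform points on it, and independent uniform hyperplanes $H_1,\dots,H_{d-1}\supseteq\ell$. For $2\le i\le d-1$, choose $w_i$ uniformly in $H_1\cap\dots\cap H_{i-1}$. Whp $w_i\notin H_i$. Hence whp $\Phi(w_i)$ lies in $\Phi(H_j)$ for all $j<i$, but not in $\Phi(H_i)$. Thus $\bigcap_i\Phi(H_i)$ is a line, and whp it contains the images of our three points. So almost all collinear triples have collinear images.

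*Addition.* Let $V=\mathbb F_q^{d+1}$. For non-zero $v\in V$, regard $\Phi(v):=\Phi([v])$ as a one-dimensional subspace of $K^{d+1}$. For almost all $(u,v)\in V^2$, the subspaces $\Phi(u),\Phi(v),\Phi(u+v)$ are distinct and span a two-dimensional space. Call such a pair *good*.

For each $a\neq0$, fix a vector $e$ spanning $\Phi(a)$. If $(a,v)$ is good, let $f(v)$ be the unique vector of $\Phi(v)$ with $e+f(v)\in\Phi(a+v)$; it is non-zero. Otherwise put $f(v)=0$.

For uniform $a,u,v$, whp the six pairs
$$(a,u),\ (a,v),\ (a,u+v),\ (u,v),\ (a+u,v),\ (a+v,u)$$
are good, and $e,f(u),f(v)$ are independent. Then
$$\Phi(a+u+v)\subseteq\langle e+f(u),f(v)\rangle\cap\langle e+f(v),f(u)\rangle=\langle e+f(u)+f(v)\rangle.$$
This subspace contains $e+f(u+v)$, and $f(u+v)\in\langle f(u),f(v)\rangle$. Hence $f(u+v)=f(u)+f(v)$. Fix $a$ so that this identity fails for only a proportion $\beta=o(1)$ of pairs, and so that $f(v)$ spans $\Phi(v)$ for almost all $v$.

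We correct $f$ as in [2]. For every $v$, and uniform $u,u'$, we have
$$f(v+u)+f(u')=f(v+u+u')=f(v+u')+f(u)$$
with probability at least $1-2\beta$. So $f(v+u)-f(u)$ takes a single value $F(v)$ for at least a $1-2\beta$ proportion of $u$. Given $v$ and $w$, some $u$ satisfies
$$F(w)=f(w+u)-f(u),\quad F(v)=f(v+w+u)-f(w+u),\quad F(v+w)=f(v+w+u)-f(u).$$
Hence $F$ is additive. Also $F=f$ outside a proportion $3\beta$ of $V$.

*Scalars.* Let $t\in\mathbb F_q^*$. For almost all $v$, uniformly in $t$, both $F(v)$ and $F(tv)$ span $\Phi(v)$, say $F(tv)=c(v)F(v)$. For almost all $(u,v)$, the vectors $F(u)$ and $F(v)$ are independent, and additivity gives $c(u)=c(u+v)=c(v)$. So $c$ takes one value $\sigma(t)$ on more than half of $V$. The additive map $v\mapsto F(tv)-\sigma(t)F(v)$ then vanishes identically.

Put $\sigma(0)=0$. As $F\ne0$, the map $\sigma$ is a field homomorphism, and $F(v)=g\,\sigma(v)$ for some matrix $g$. Condition 2 forces $g$ to be invertible. ∎

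### 5.2 Transference to random sets

**Proposition 15.** *For every $\varepsilon>0$ there is $C$ such that, if $Cq^{1/d}\le n\le q^{1/d}\log q$, then whp every representation of $S_n$ agrees with some embedding on all but at most $2\varepsilon n$ points of $S_n$.*

*Proof.* Take $\delta_0$ from Proposition 14 and put $\delta=\min\{\varepsilon,\delta_0\}/4$, which we may assume to be small. Let $b=C_0q^{1/d}$, where $C_0$ is large in terms of $\delta$, and let $C$ be large in terms of $C_0$. Write $S_n=B\cup T$, where $B$ and $T$ are independent and distributed as $S_b$ and $S_t$, with $(1-\delta)n\le n-b\le t\le n$.

*The base.* Let $R$ be the set of points pinned by $B$. By Lemmas 8 and 9, $\mathbb E|R|\ge(1-\delta/2)N$. Adding a point to $B$ creates at most $|B|^{d-1}$ hyperplanes, and so changes $|R|/N$ by $O(|B|^{d-1}/q)$. The Efron–Stein inequality gives $\operatorname{Var}(|R|/N)=O(b^{2d-1}/q^2)=o(1)$. Thus whp $|R|\ge(1-\delta)N$ and $b/2\le|B|\le2b$. Fix such a $B$.

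For each $x\in R$, fix $d$-sets $A_1(x),\dots,A_d(x)\subseteq B$ spanning hyperplanes that meet only in $x$. Let $y$ assign a vector in $K^{d+1}$ to each point of $B$, where $K$ is any field. Take the generalised cross product of the vectors of each $A_i(x)$, and let $F_x(y)$ be the cross product of the $d$ results. The entries of $F_x$ are polynomials of degree $d^2$ with bounded integer coefficients. The vector $F_x(y)$ is non-zero exactly when the sets $y(A_i(x))$ span hyperplanes meeting in a single point, and that point is then $[F_x(y)]$.

Say that $y$ *breaks* a circuit $Q\subseteq R$ if $\det(F_x(y):x\in Q)\ne0$. Let $\mathcal Z$ consist of all sets of either of the forms
$$\{x\in R:F_x(y)\ne0,\ h\cdot F_x(y)=0\},\qquad\{x\in R:F_x(y)\ne0,\ [F_x(y)]=x\}.$$
In the first form, $K$, $y$ and $h\in K^{d+1}$ are arbitrary. In the second, $K$ is any extension of $\mathbb F_q$ and $y$ is arbitrary. We claim that whp

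- (a) every $Z\in\mathcal Z$ satisfies $\big||Z\cap T|-t|Z|/N\big|\le\delta n$;
- (b) every $y$ that breaks more than a $\delta$ proportion of the circuits of $P$ breaks a circuit in $T$.

*Counting patterns.* Let $T'$ be an independent copy of $T$, and put $U=T\cup T'$. By Claim 7 and Chebyshev's inequality, whp $U$ has at most $3n$ points and $O(\lambda n)$ circuits. For such a $U$, the traces $Z\cap U$ and the possible families of broken circuits in $U$ are determined by zero patterns of $O(\lambda n)$ polynomials of bounded degree in $\Theta(b)$ variables. Their coefficients are bounded integers, or elements of $\mathbb F_q$ for the second form of $Z$. By Lemma 6, the number of possibilities is at most
$$\exp\big(O(b\log(\lambda n/b))\big)\le e^{\gamma n}.\tag{1}$$
Since $\lambda=\lambda(b)(n/b)^d$, we can make $\gamma>0$ as small as we wish by increasing $C$.

*Proof of (a).* Suppose that $T$ violates (a), and choose a witness $Z$. By Chebyshev's inequality, with probability at least $1/2$ over $T'$ we have $\big||Z\cap T|-|Z\cap T'|\big|>\delta n/2$. Given $U$ and $T\cap T'$, the remaining points of $U$ are assigned to $T$ or $T'$ by independent fair coins. Hoeffding's inequality and (1) show that (a) fails with probability at most $o(1)+4e^{\gamma n-\delta^2n/24}=o(1)$.

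*Proof of (b).* Suppose that $T$ violates (b), and choose a witness $y$. Let $X$ count its broken circuits in $T'$, and let $Y$ count ordered intersecting pairs of them, including equal pairs. Claim 7 gives $\mathbb EX=\Omega(\delta\lambda n)$ and $\mathbb EY=O(\lambda)\,\mathbb EX$.

Let $\nu$ be the largest number of disjoint broken circuits in $T'$. Turán's theorem gives $\nu\ge X^2/Y$ when $X>0$. By the Cauchy–Schwarz inequality,
$$\mathbb E\nu\ge(\mathbb EX)^2/\mathbb EY=\Omega(\delta n).$$
Also $\mathbb E\nu^2\le\mathbb E|T'|^2\le2n^2$. By the Paley–Zygmund inequality, there is $\beta=\beta(\delta,d)>0$ with $\Pr(\nu\ge\beta n)\ge\beta$.

Given $U$, its points belong to $T$ independently, each with probability at least $1/2$. So a fixed family of $\beta n$ disjoint circuits in $U$ has no member in $T$ with probability at most $(1-2^{-d-1})^{\beta n}$. By (1), statement (b) fails with probability at most
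$$\beta^{-1}\big(o(1)+e^{\gamma n}(1-2^{-d-1})^{\beta n}\big)=o(1).$$

*Extending a representation.* Assume (a), (b), part 1 of Lemma 8, and $|S_n|\le(1+\delta)n$. Let $\varphi$ be a representation of $S_n$ over $K$, and let $y$ consist of coordinate vectors for $\varphi(B)$. Put $\Phi(x)=[F_x(y)]$ whenever $x\in R$ and $F_x(y)\ne0$. If $x\in T$, then $\varphi(x)$ lies in the span of each $\varphi(A_i(x))$. So $\Phi=\varphi$ on the points of $T$ where $\Phi$ is defined.

We check that $F_x(y)$ rarely vanishes. Each hyperplane of $PG(d,K)$ contains at most $2d$ points of $\varphi(S_n)$. Choose $d$-sets $A_1,\dots,A_d\subseteq B$ one point at a time. Before choosing $A_i$, fix a point $z$ in the intersection of the hyperplanes spanned by $\varphi(A_1),\dots,\varphi(A_{i-1})$. At each step, all but at most $2d$ choices keep $z$ and the images of the chosen points of $A_i$ independent. If we always make such a choice, every new hyperplane misses the corresponding $z$, so the $d$ hyperplanes meet in one point. The number of exceptional sequences is therefore $O(b^{d^2-1})=o(N)$. Distinct points of $R$ have distinct sequences, so $\Phi$ is defined on at least $(1-2\delta)N$ points.

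No circuit in $T$ is broken. By (b), $\Phi$ maps at most a $\delta$ proportion of all circuits to bases. The preimage under $\Phi$ of a hyperplane has at most $2d$ points in $T$, so by (a) it has at most $3\delta N$ points in all. Proposition 14 now gives an embedding $\psi=g\sigma$ that agrees with $\Phi$ on at least $(1-\varepsilon)N$ points.

Compose $\varphi$ with $g^{-1}$, and regard $K$ as an extension of $\mathbb F_q$ through $\sigma$. This replaces $\Phi$ by $g^{-1}\Phi$, so the set on which $\Phi=\psi$ belongs to $\mathcal Z$. By (a), it contains at least $(1-\varepsilon)t-\delta n$ points of $T$, and $\varphi=\psi$ on all of them. At most $(\varepsilon+3\delta)n\le2\varepsilon n$ points of $S_n$ remain. ∎

*Proof of Theorem 3, part 2.* Apply Proposition 15 with $n=Cq^{1/d}$. An embedding over $K$ exists only if $K$ contains $\mathbb F_q$. The conclusion passes to larger $n$ by restricting representations. ∎

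### 5.3 Removing the errors

Call two points *adjacent* if they lie in a common circuit of $S_{n_+}$. A set is *connected* if this relation makes it a connected graph.

**Lemma 16.** *There is $\delta_1=\delta_1(d)>0$ such that whp every connected set $D\subseteq S_{n_+}$ with $2\le|D|\le\delta_1n_-$ contains a point pinned by $S_{n_-}\setminus D$.*

*Proof.* Write $n=n_-$ and $\lambda=\lambda(n_-)$, and note that $n_+\le2n$. Assume that part 2 of Lemma 8 holds for all points of $S_{n_+}$. Then a counterexample $D$ of size $k$ has $X(D,W)\le\kappa k$ at time $n$, for every $W\supseteq D$. For fixed $D$ and $W$ with $|W|\le(d+1)k$, Lemma 9 bounds the probability of this event by
$$n^{-0.9k}\quad\text{if }k\le n/\lambda^2,\qquad\qquad e^{-c_1k\min\{\lambda,\,n/k\}}\quad\text{in general},$$
where $c_1=c_1(d)>0$.

Suppose first that $k\le n^{1/3}$. Start with $W$ consisting of one point of $D$. While $D\not\subseteq W$, add to $W$ a circuit of $S_{n_+}$ meeting both $D\cap W$ and $D\setminus W$. This takes at most $k-1$ steps, and $|W|\le(d+1)k$ throughout. By Claim 7, each step multiplies the expected number of explorations by $O(k\lambda)$. Given $W$, there are at most $2^{(d+1)k}$ choices of $D$. The total contribution is at most
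$$\sum_{2\le k\le n^{1/3}}2n\,(O(k\lambda))^{k-1}n^{-0.9k}=o(1).$$

For larger $k$, take $W=D$. The expected number of $k$-subsets of $S_{n_+}$ is at most $(2en/k)^k$. If $n^{1/3}<k\le n/\lambda^2$, the contribution of size $k$ is at most $n^{-0.2k}$. If $n/\lambda^2<k\le\delta_1n$, then for small $\delta_1$ and large $q$ we have
$$1+\log(2en/k)\le c_1\min\{\lambda,n/k\},$$
so the contribution is at most $e^{-k}$. Both sums tend to $0$. ∎

*Proof of Theorem 2.* Let $\varepsilon$ and $\eta$ be small in terms of $\delta_1$. By Lemmas 10 and 13, whp $n_-<\tau\le n_+$. By Lemma 12, whp $S_n$ is not rigid for any $n<\tau$.

Assume also the conclusions of Lemmas 8 and 16, that of Proposition 15 for $S_{n_-}$, and that $|S_{n_+}\setminus S_{n_-}|\le2(n_+-n_-)$. Let $\varphi$ be a representation of $S_\tau$. There is an embedding $\psi$ for which
$$E:=\{x\in S_\tau:\varphi(x)\ne\psi(x)\}$$
has size at most $(2\varepsilon+O(\eta))n_-\le\delta_1n_-$.

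No $x\in E$ is pinned by $S_\tau\setminus E$. Otherwise $\varphi(x)$ would lie in the spans of the $\psi$-images of the pinning hyperplanes, and these meet only in $\psi(x)$.

Suppose that $E$ is non-empty, and let $D$ be one of its connected components. Every circuit of $S_\tau$ through a point of $D$ avoids $E\setminus D$. Hence no point of $D$ is pinned even by $S_\tau\setminus D$. Since $S_\tau$ has no loose point, $|D|\ge2$, which contradicts Lemma 16. Thus $\varphi=\psi$ on $S_\tau$, and $S_\tau$ is rigid.

Adding a pinned point to a rigid set leaves it rigid, by the same argument about spans. The first point born after $\tau$ that is not pinned at birth would be the only loose point at that time. By Lemma 10, such a point exists with probability $O(\eta)+o(1)$. Letting $\eta\to0$ proves the theorem, including $\tau=(1+o(1))n_0$. ∎

Theorem 1 follows from Theorem 2 and Lemma 11.

*Proof of Corollary 4.* The group $G=P\Gamma L_{d+1}(q)$ acts on the set $\Omega$ of sequences of $m$ distinct points, preserving their labelled matroids. An element fixing more than $N/2$ points fixes $d+2$ points in general position. In suitable coordinates it is then a field automorphism, and so it is the identity or fixes only $O(q^{d/2})$ points. Every non-identity element therefore fixes at most $2^{-m}|\Omega|$ sequences. As $|G|=q^{O(1)}$, Burnside's lemma shows that there are $(1+o(1))|\Omega|/|G|$ orbits. This bounds the number of matroids from above.

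The first $m$ points to be born form a uniform element of $\Omega$. By Theorem 2, almost all sequences are therefore rigid and span $P$. They occupy at least $(1-o(1))|\Omega|/|G|$ orbits. By rigidity, the matroid of each such orbit arises from no other orbit. ∎

## 6 Concluding remarks

### 6.1 The threshold for the field

Theorem 3 is sharp only up to the constants. Each point has $d$ degrees of freedom and each circuit imposes one equation. It is thus natural to expect that representability in other characteristics is lost when some large subset first has more than $d$ circuits per point. Our transference argument needs $S_n$ to be much larger than the base, and does not prove this.

### 6.2 Recovering the coordinates

Above the threshold, the matroid determines the coordinates of its points, but our proof does not find them. We do not know whether they can be computed in time polynomial in $q$ at the hitting time.

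### 6.3 Growing dimension

All our estimates are for fixed $d$. It would be interesting to know how fast $d$ may grow with $q$ before loose points cease to be the last obstruction to rigidity.
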